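\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Wi}{\mathbb W}
\newcommand{\Ve}{\mathsf V}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Sym}{Sym}

\title{On linearity of $R$-analytic groups\\ up to central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a pro-$p$ domain. We prove that every $R$-standard group, finitely generated or not, is virtually the quotient of an $R$-linear group by a subgroup of finite exponent. This subgroup is trivial in characteristic $0$, central in odd characteristic, and contained in the second centre in characteristic $2$. The bound on its position in the upper central series is optimal for every $R$.
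\end{abstract}

\section{Introduction}
Throughout, $R$ is a \textbf{pro-$p$ domain}: a commutative Noetherian complete local domain, not a field, whose residue field $R/\m$ is finite of characteristic $p$. A $d$-dimensional formal group law $F$ over $R$ turns each set $G_\ell=(\m^\ell)^{(d)}$, $\ell\ge1$, into a pro-$p$ group. Such groups are called \textbf{$R$-standard}, and they are the local models of $R$-analytic groups \cite[Chapter 13]{DDMS}. A profinite group is \textbf{$R$-linear} if it is isomorphic to a closed subgroup of some $\GL_n(R)$. By induction of representations, this can be tested on an open subgroup.

Compact $p$-adic analytic groups are linear, and Lubotzky and Shalev \cite[Question 2]{LS} asked what happens over other rings. Jaikin-Zapirain \cite{Ja1} showed that standard groups are linear modulo the centre, and settled the just infinite case. Camina and du Sautoy \cite{CdS} treated $\Z_p[[t]]$-perfect groups. The main theorem of \cite{Ja2} says that an $R$-standard group is $R$-linear provided that it is finitely generated and $\car R=0$. Casals-Ruiz and Zozaya \cite{CZ} removed finite generation at the price of a weaker conclusion: in characteristic $0$ the group is abstractly linear over an ultrapower of $\Z_p$.

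Here we remove both hypotheses and find the form which the theorem then takes.

\begin{theorem}\label{main}
Let $R$ be a pro-$p$ domain and $G$ an $R$-standard group. Then some open subgroup of $G$ is isomorphic to $\tilde G/N$, where $\tilde G$ is an $R$-linear pro-$p$ group, $N$ is a closed normal subgroup of finite exponent, and
\begin{enumerate}
\item $N=1$ if $\car R=0$;
\item $N\le Z(\tilde G)$ if $\car R=p>2$;
\item $N\le Z_2(\tilde G)$ if $\car R=2$.
\end{enumerate}
\end{theorem}

The three cases are really different.

\begin{theorem}\label{sharp}
Let $R$ be any pro-$p$ domain of characteristic $p$.
\begin{enumerate}
\item Some $R$-standard group is not linear over any commutative ring.
\item If $p=2$, there is an $R$-standard group $G$ such that no central extension of an open subgroup of $G$ is linear over a commutative ring, even as an abstract group.
\end{enumerate}
\end{theorem}

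The proof of Theorem \ref{main} also yields the following.

\begin{corollary}\label{tf}
Over any pro-$p$ domain $R$, an $R$-standard group with torsion-free centre is $R$-linear.
\end{corollary}

The first parts of the two theorems have short proofs, and are included to complete the picture. The work lies in the other parts. In Section \ref{linear} we give a criterion for $R$-linearity and dispose of characteristic $0$. Section \ref{formal} collects facts on formal groups. In Sections \ref{curves} and \ref{third} we show that every smooth formal group in characteristic $p$ is a quotient of one having a representation with infinitesimal kernel on the third term of the lower central series. In Section \ref{final} we correct this representation by groups of class two and prove Theorem \ref{main}; this is where the prime $2$ becomes special. Theorem \ref{sharp} is proved in Section \ref{examples}.

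\section{Some results about linear pro-$p$ groups}\label{linear}
Let $K$ be the field of fractions of $R$ and $k$ its algebraic closure. Choose a discrete valuation ring of $K$ dominating $R$, extend its absolute value to $k$, and let $\Omega$ be the completion of $k$. Then $\Omega$ is algebraically closed and contains $R$ as a compact subring.

\begin{dfn}
A closed subring $S$ of $\Omega$ is \emph{admissible} if it is topologically generated by $R$ and finitely many elements of $k$ of absolute value less than $1$. A subset of $\Omega$ is \emph{tame} if it lies in $b_1S+\dots+b_rS$ for some admissible $S$ and $b_i\in k$. A set of $\Omega$-points of an affine $k$-variety is tame if their coordinates form a tame set.
\end{dfn}

An admissible ring is a quotient of a power series ring over $R$, hence a pro-$p$ domain. Tameness is preserved by finite products, by $k$-morphisms and, in characteristic $p$, by taking $p$-th roots. A tame subset of a unipotent group generates a tame pro-$p$ group. Indeed, if $L=\sum b_iS$ contains $1$, the unitriangular matrices with $(i,j)$-entry in $L^{j-i}$ form such a group.

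The next result is a variant of the change of ring theorems in \cite[Section 2]{Ja2}.

\begin{theorem}\label{tame}
Every tame compact subgroup of $\GL_n(\Omega)$ is $R$-linear.
\end{theorem}
\begin{proof}
Let the entries of the matrices $g-1$ lie in $L=\sum b_iS$, and let $\mathfrak n$ be the maximal ideal of $S$. The submodule $\mathfrak n^jL$ is open in $L$, and for large $j$ it lies in an admissible ring. So it suffices to treat $\GL_n(S)$ with $S$ admissible.

Let $\Lambda$ be $\Z_p$ or $\Fp[[t]]$, according to $\car R$, with uniformizer $\varpi$. By Cohen's theorem, $R$ and $S$ are finite over power series rings over $\Lambda$. If $R$ has Krull dimension $1$, then $S$ is a free $\Lambda$-module of finite rank and we are done. Otherwise $\Lambda[[u]]\subseteq R$. Let $S$ be finite over $A=\Lambda[[y_1,\dots,y_e]]$. The regular representation embeds $S$ in $a^{-1}M_r(A)$ for some $r$ and $0\ne a\in A$.

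Choose $c_i\in\varpi\Lambda$ such that $a(c)\neq0$, and let $v$ be the valuation of $a(c)$. Choose $f_i\in\Lambda[[u]]$ which are algebraically independent over $\Fp$ modulo $\varpi$. Define $\phi\colon A\to\Lambda[[u]]$ by $y_i\mapsto c_i+\varpi^{v+1}f_i$. For $0\neq g\in A$, the series $g(c+\varpi^{v+1}z)$ is a power of $\varpi$ times a series which reduces modulo $\varpi$ to a non-zero polynomial in $z$. Hence $\phi$ is injective. Moreover, $\phi(a)$ is $\varpi^v$ times a unit, and $\phi$ sends the maximal ideal $\m_A$ into $\varpi\Lambda[[u]]$. Thus the open ideal $\m_A^{v+1}S$ embeds in $M_r(\Lambda[[u]])$, and the corresponding congruence subgroup of $\GL_n(S)$ embeds continuously in $\GL_{nr}(R)$.
\end{proof}

\begin{corollary}\label{zero}
If $\car R=0$, every $R$-standard group is $R$-linear.
\end{corollary}
\begin{proof}
By Ado's theorem the Lie algebra of $F$ has a faithful representation over $K$. Let $X_1,\dots,X_d\in a^{-1}M_n(R)$ be the images of the standard basis, and let $\rho\in M_n(K[[x]])$ be the corresponding formal representation of $F$. Differentiating $\rho(F(x,y))=\rho(x)\rho(y)$ at $y=0$ gives
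$$\sum_i\partial_i\rho(x)\,\frac{\partial F_i}{\partial y_j}(x,0)=\rho(x)X_j .$$
Hence $\partial_i\rho\in\rho\cdot a^{-1}M_n(R[[x]])$. By induction $\partial^\beta\rho(0)\in a^{-|\beta|}M_n(R)$, so the coefficient of $x^\beta$ in $\rho$ lies in $(pa)^{-|\beta|}M_n(R)$. For large $\ell$, therefore, $\rho$ defines a continuous representation of $G_\ell$ with tame image. It is faithful for large $\ell$ because its differential is injective.
\end{proof}

\section{Formal groups and their hulls}\label{formal}
From now on $\car R=p$. Algebraic groups are smooth and affine over $k$, unless they are called group schemes. Recall that an extension with connected unipotent smooth kernel has a section as a map of varieties. Also, every commutative unipotent group scheme of finite type embeds in a product $\Wi_n^m$ of groups of Witt vectors \cite[V, \S1]{DG}.

A formal group is a group object of the form $\operatorname{Spf}\cO$, where $\cO$ is a complete Noetherian local $k$-algebra with residue field $k$. It is \emph{smooth} if $\cO$ is a power series ring, and \emph{infinitesimal} if $\cO$ has finite dimension over $k$. Kernels, images and quotients exist, dimension is additive, and the reduced subscheme of a formal group is a smooth subgroup; see \cite{Di,SGA}. Kernels and intersections are scheme-theoretic. Elements are points with values in $k$-algebras, and we lift them along surjections locally in the flat topology.

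We write $\wh H$ for the completion of an algebraic group $H$ at $1$. We denote by $X'$ the derived group and by $\gamma_i(X)$ the lower central series of $X$, and put $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$.

A family $\phi_h$ of pointed maps of formal schemes is \emph{regular} in $h\in H$ if it is given by power series whose coefficients are regular functions on $H$. All actions of algebraic groups on formal groups will be regular. The condition that $\phi_h$ land in a given formal subscheme is closed in $h$, and so is the condition that two families agree. Such a condition therefore holds on $H$ once it holds on a Zariski dense formal subgroup of $\wh H$. We refer to this argument by the words \emph{by density}.

\begin{lemma}\label{gen}
Let $w\colon X\to Q$ be a pointed map from a smooth formal scheme to a formal group. The formal subgroup $\langle w\rangle$ generated by $w$ is smooth. It is the image of a finite map
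$$\psi(s_1,\dots,s_e)=w_1(s_1)\cdots w_e(s_e),$$
where each $w_i$ is the restriction to a line through the origin of a word $w(x_1)^{\pm1}\cdots w(x_m)^{\pm1}$. If $w$ is the completion of a morphism from a smooth irreducible variety to an algebraic group, then $\langle w\rangle$ is the completion of the algebraic subgroup generated by this morphism.
\end{lemma}
\begin{proof}
Take a finite map $\psi$ of this shape with $e$ maximal, and let $V$ be its image. Let $w_0$ be the restriction of a word to a line. If $w_0^{-1}$ did not land in $V$, the equation $\psi(s)w_0(s')=1$ would force first $s'$ and then $s$ to be nilpotent, contradicting maximality. So all words land in $V$. In particular $\psi(s)\psi(s')^{-1}$ does, and $V$ is a reduced subgroup equal to $\langle w\rangle$.

In the algebraic case take regular functions as local coordinates on $X$, so that lines are algebraic curves. The Zariski closure of $V$ then has dimension at most $e=\dim V$, and it is the algebraic subgroup in question.
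\end{proof}

\begin{lemma}\label{rigid}
A bimultiplicative map $\beta\colon X_1\times X_2\to Q$, with $X_1,X_2$ smooth commutative formal groups, is killed by a power of $p$. It is trivial if $X_2=\wh{\mathbb G}_m$.
\end{lemma}
\begin{proof}
The smooth subgroups $p^jX_2$ stabilize at a subgroup $D$ with $pD=D$. Every point of $X_1$ in an Artinian algebra has $p$-power order. Hence $\beta(X_1,D)=1$.
\end{proof}

\begin{dfn}
Let $F$ be a smooth formal group and $H$ a connected algebraic group. A homomorphism $\alpha\colon F\to\wh H$ is a \emph{hull} of $F$ if it has central kernel and Zariski dense image.
\end{dfn}

A formal group law over $R$ has a hull given by matrices over $R[[x]]$, as in \cite[Proposition 5.1]{Ja1}. Indeed, the centre is defined by the coefficients of $xyx^{-1}-y$, viewed as a series in $y$, and finitely many of them suffice. So we may take the action by conjugation on $(y)/(y)^j$ for large $j$.

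The first part of the next result is the classical argument of Chevalley and Dieudonn\'e on algebraicity of derived groups (compare \cite{Di}).

\begin{prop}\label{hull}
Let $\alpha\colon F\to\wh H$ be a hull, $E=F'$ and $\partial=\alpha|_E$.
\begin{enumerate}
\item Conjugation extends to an action of $H$ on $E$. It is trivial on $\ker\partial$, the map $\partial$ is equivariant, and $\partial E=\wh{H'}$.
\item For $y\in E$ and $h\in H$ put $\{\partial y,h\}=y\,({}^hy)^{-1}$. Then for $x,y,z\in\wh H$
\begin{equation}\label{HW}
\{[x,y],{}^yz\}\,\{[y,z],{}^zx\}\,\{[z,x],{}^xy\}=1.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $I$ be the maximal ideal of $\cO(F)$, and let $A$ be the inverse limit of the Zariski closures of $F$ in the groups $H\times\GL(I/I^j)$. This affine group scheme maps onto $H$. By density it acts on $F$ by automorphisms, compatibly with $\alpha$ and trivially on $\ker\alpha$. If $a\in\ker(A\to H)$, then $x^{-1}a(x)\in\ker\alpha$ is central, so $a$ fixes commutators. Thus the action on $E$ factors through $H$.

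Now $\partial E$ is normal in $\wh H$. The image of $F$ in $Q=\wh H/\partial E$ is commutative, so by density $H$ centralizes it. Hence $F$ acts trivially on $Q$, and by density so does $H$. Therefore $Q$ is commutative and $\partial E=\wh{H'}$.

2. The pairing is well defined by part 1. The left side of (\ref{HW}) lies in $\ker\partial$ by the Hall--Witt identity in $H$. It is thus central, and invariant under cyclic permutations of the variables. It is trivial on $\alpha(F)^3$ by the Hall--Witt identity in $F$. Finally, it makes sense for all $x\in H$, and is a regular family of pointed maps in $(y,z)$. Apply density to the three variables in turn.
\end{proof}

If $\Gm$ acts on a connected algebraic group $X$, we denote by $X^+$, $X^0$ and $X^-$ the attracting, fixed and repelling subgroups. The group $X^0$ normalizes $X^\pm$. The product map $X^-\times X^0\times X^+\to X$ is an open immersion, and an isomorphism if $X$ is soluble. An equivariant surjection is surjective on each of the three factors \cite[\S2.1]{CGP}. For a smooth formal group the same subgroups are defined by choosing homogeneous coordinates. They have the same properties, and the product map is an isomorphism. We put $X^\natural=\langle X^+,X^-\rangle$; it is a normal subgroup.

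Given a hull, fix a Borel subgroup $B$ of $H$ and a maximal torus $T\le B$. Let $C=T\times C_u\le B$ be the centralizer of $T$, with $C_u$ unipotent. Let $\Gm$ act through a cocharacter of $T$ with $H^0=C$. Since $T$ acts trivially on $\ker\partial$, it acts trivially on $E^0$, and $\partial\colon E^\pm\to\wh{H^\pm}$ is an isomorphism. Its inverse will be called the \emph{canonical lift}.

\section{Groups of curves}\label{curves}
We keep this notation. The purpose of this section is to cover two parts of $E$ by algebraic groups.

\begin{theorem}\label{pm}
There are a connected unipotent group $Y=Y^\natural$ with an action of $C$, and equivariant homomorphisms $\delta\colon Y\to B$ and $\theta_1\colon\wh Y\to E$, such that $\partial\theta_1=\delta$, the maps $\delta\colon Y^\pm\to B^\pm$ are isomorphisms, and $T$ acts trivially on $Y^0$.
\end{theorem}

\begin{theorem}\label{cartan}
There are a connected unipotent group $U$, a homomorphism $\nu\colon U\to C_u$ having a section as a map of varieties, and a homomorphism $\theta_2\colon\wh{\gamma_3(U)}\to E$ such that
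$$\theta_2([u',u])=\{\nu u',\nu u\}\qquad(u'\in\wh{U'},\ u\in\wh U).$$
\end{theorem}

Both groups are built from curves. Put $J_nE=E(sk[s]/(s^{n+1}))$. This is a connected unipotent algebraic group, on which $H$ acts. The substitutions $s\mapsto cs$ define another action of $\Gm$, which we call \emph{rescaling}.

\begin{lemma}\label{jets}
Let $\xi_n\colon X\to J_nE$ be compatible morphisms from an irreducible variety, whose images contain $1$ and are stable under rescaling. Suppose that the groups $Y_n=\langle\xi_n(X)\rangle$ have bounded dimension. Then for large $n$ all the maps $Y_{n+1}\to Y_n$ are isomorphisms, and evaluation at $s=1$ defines a homomorphism $\theta\colon\wh{Y_n}\to E$.
\end{lemma}
\begin{proof}
For some $m$ independent of $n$, the product map $X^m\to Y_n$ is dominant. So the fields $k(Y_n)$ form an ascending chain in the finitely generated field $k(X^m)$. This chain stabilizes, and a birational homomorphism is an isomorphism.

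For large $n$, a point $y$ of $Y_n$ thus determines a formal curve $y(s)$ in $E$. Rescaling grades $\cO(Y_n)$ positively, and the coefficients of $s^j$ in $y(s)$ are regular functions of degree $j$. At a point of $\wh{Y_n}$ they vanish for large $j$. Hence $y(s)$ is a polynomial with nilpotent coefficients, and we can put $\theta(y)=y(1)$.
\end{proof}

In a unipotent algebraic group the corresponding boundedness is automatic. An irreducible family of polynomial curves through $1$, of bounded degree and containing the constant curve, generates a connected unipotent algebraic group. This is because the unitriangular matrices over $k[s]$ whose $(i,j)$-entry has degree at most $(j-i)e$ form an algebraic group.

\begin{lemma}\label{bound1}
If $\Gm$ acts on a connected unipotent group $Y$ and $Y=Y^\natural$, then $\dim Y^0\le\dim Y^+\cdot\dim Y^-$.
\end{lemma}
\begin{proof}
Let $L=\bigoplus\gamma_i(Y)/\gamma_{i+1}(Y)=L^-\oplus L^0\oplus L^+$. The three summands have the same dimensions as $Y^-,Y^0,Y^+$. The first layer has no fixed part, and $[L^\pm,L^\pm+L^0]\subseteq L^\pm$. So $L^0$ is generated by the values of the invariant biadditive map $\beta\colon L^+\times L^-\to L^0$ obtained by projecting the bracket.

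The group $L^+$ has a stable filtration with factors $\Ga$, and $\Gm$ is transitive on the non-zero elements of each factor. Thus $L^+$ is generated by the orbits of $\dim L^+$ elements $a_i$. By invariance, $L^0=\sum_i\beta(a_i,L^-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pm}]
For $v\in B^\pm$ the orbit map $s\mapsto s^{\pm1}\cdot v$ is a polynomial curve through $1$ in $B^\pm$. Its canonical lift defines $C$-equivariant homomorphisms $B^\pm\to J_nE$. Let $Y_n$ be generated by their images. The image of $Y_n$ in $J_n\wh H$ has bounded dimension, and $\Gm$ acts trivially on the kernel. Hence $\dim Y_n^\pm$ is bounded, and so is $\dim Y_n$ by Lemma \ref{bound1}.

Fix a large $n$. Evaluation at $s=1$ gives equivariant homomorphisms $\delta\colon Y_n\to B$ and $\theta\colon\wh{Y_n}\to E$ with $\partial\theta=\delta$. The maps $\delta\colon Y_n^\pm\to B^\pm$ split, so their kernels are smooth and connected. The map $\theta$ kills the completions of these kernels, because $\partial$ is injective on $E^\pm$. Let $Y$ be the quotient of $Y_n$ by the normal closure of the two kernels. Then $\delta$ descends to $Y$, and $\theta$ descends by Lemma \ref{gen}. Finally, $T$ acts trivially on $Y_n^0\le J_n(E^0)$.
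\end{proof}

For Theorem \ref{cartan} there is no torus to help us, and curves in $C_u$ need not lift to $F$. The identity (\ref{HW}) compensates for both. The \emph{alternation} of a $3$-cochain $\kappa$ is $\sum_\sigma\operatorname{sgn}(\sigma)\kappa(a_{\sigma1},a_{\sigma2},a_{\sigma3})$. On a commutative group with trivial coefficients it vanishes for coboundaries.

\begin{lemma}\label{H3}
Let $A$ and $D$ be connected commutative unipotent groups, and suppose that the Hopf algebra $\cO(A)$ is positively graded. Let $\kappa\colon A^3\to D$ be a regular cocycle with zero alternation. Then there are a connected commutative unipotent group $A_1$ and a homomorphism $A_1\to A$, having a section as a map of varieties, such that $\kappa$ becomes a coboundary on $A_1$.
\end{lemma}
\begin{proof}
Write the graded dual of $\cO(A)$ as $k\oplus V$, with $V$ in positive degrees. Its coproduct extends to the polynomial algebra $\Sym V$. The graded dual of $\Sym V$ is the ring of a commutative affine group scheme $\mathcal A$. We have a homomorphism $\mathcal A\to A$ and a section of it as a map of schemes.

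The complex of regular cochains of $\mathcal A$ with values in $\Ga$ is the graded dual of the bar complex of $\Sym V$. By the Koszul resolution, the third homology of the latter is $\bigwedge^3V$, spanned by the cycles $\sum\operatorname{sgn}(\sigma)[v_{\sigma1}|v_{\sigma2}|v_{\sigma3}]$. So alternation is injective on $H^3(\mathcal A,\Ga)$. Filtering $D$ by copies of $\Ga$ and using the long exact sequence, we see that it is injective on $H^3(\mathcal A,D)$.

Thus $\kappa$ is a coboundary on $\mathcal A$, hence on a graded quotient of finite type lying over $A$. Let $A_1$ be the subgroup of this quotient generated by the image of the section.
\end{proof}

\begin{lemma}\label{bound2}
Let $W$ be a connected unipotent group. Consider surjections $U\to W$ of connected unipotent groups with the following properties:
\begin{enumerate}
\item there is a closed subgroup $Y\ge U'$ mapping onto $W'$, on which $U$ acts through $W$;
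\item the kernel of $Y\to W'$ is central in $U$;
\item $U\to W$ and $Y\to W'$ have sections as maps of varieties.
\end{enumerate}
Then $\dim\gamma_3(U)$ is bounded in terms of $W$.
\end{lemma}
\begin{proof}
A left-normed commutator of length $i\ge3$ in $U$ depends only on the images of its entries in $W$. So the class of $U$ and the exponent of $L_i=\gamma_i(U)/\gamma_{i+1}(U)$ are bounded, and it suffices to bound the dimension of the vector group $L_i/pL_i$.

Let $V_1$ and $V_2$ be the vector groups obtained from $W/W'$ and $W'/\gamma_3(W)$ by factoring out $p$-th powers. For $f\in\operatorname{Hom}(L_i/pL_i,\Ga)$ put
$$P_f(v_1,\dots,v_i)=f([v_1,\dots,v_i]).$$
This is a multiadditive polynomial on $V_1^i$. Each of its monomials involves one coordinate of $v_j$, raised to a power $p^{e_j}$, for every $j$. Let the bracket $V_1\times V_1\to V_2$ have degree at most $p^e$ in each argument. Since $P_f$ is a multiadditive polynomial in $[v_1,v_2]\in V_2$ and $v_3,\dots,v_i$, its monomials satisfy $|e_1-e_2|\le e$.

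Split $\{1,\dots,i\}$ into two non-empty parts. In the free Lie ring, $[v_1,\dots,v_i]$ lies in the ideal generated by the brackets $[v_a,v_b]$ with $a,b$ in different parts. So it is an integral combination of left-normed brackets $[v_a,v_b,\dots]$ with such $a,b$. Hence every monomial of $P_f$ satisfies $|e_a-e_b|\le e$ for some $a,b$ in different parts. As the splitting was arbitrary, $\max e_j-\min e_j\le(i-1)e$.

Up to taking $p$-th powers there are only boundedly many such monomials. Thus $f\mapsto P_f$ embeds $\operatorname{Hom}(L_i/pL_i,\Ga)$ in a free module of bounded rank over the Ore domain $\operatorname{End}(\Ga)$. The source is free of rank $\dim L_i/pL_i$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cartan}]
The map $\partial$ is a smooth homomorphism followed by an isogeny. So there is a power $q$ of $p$ such that every formal curve in $\wh{H'}$ which is a series in $s^q$ lifts to $E$. Identify $C_u$ with an affine space with origin $1$. Let $W$ be the group generated by the curves $s\mapsto s^qc$, for $c\in C_u$. Evaluation at $s=1$ is a homomorphism $W\to C_u$ with a section. Rescaling grades the ring of $A=W/W'$ positively.

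Fix $n$. The group $W$ acts on $J_nE$ through $J_n\wh H$. The fibre product of $J_nE$ and $W'$ over $J_n\wh H$ is an extension of $W'$ by a central unipotent group scheme on which $W$ acts trivially. Embed this kernel in a connected commutative unipotent group $D$ and push out. We obtain a crossed module of algebraic groups
$$1\to D\to Y\to W\to A\to1 .$$
Choosing sections of $W\to A$ and $Y\to W'$, we form its Eilenberg--Mac Lane cocycle $\kappa\colon A^3\to D$ \cite[IV.5]{Br}, which is regular.

The alternation of $\kappa$ at three points of $A(k)$ is the value of the pulled back class on the fundamental cycle of $\Z^3$. The $3$-cell of the $3$-torus is attached along the Hall--Witt identity, each of whose three factors is a pair of opposite faces of the cube. So this value is, up to sign, the left side of (\ref{HW}) evaluated at three curves in $W$ lifting the given points. It is therefore trivial.

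By Lemma \ref{H3}, $\kappa$ is a coboundary on some $A_1$. Correcting the factor set by the corresponding $2$-cochain makes it associative. It then defines an algebraic extension $U_n$ of $A_1$ by $Y$, with a homomorphism $U_n\to W$ which extends $Y\to W'$, induces the given action on $Y$, and has a section.

By Lemma \ref{bound2}, $\dim\gamma_3(U_n)$ is bounded independently of $n$. The group $\gamma_3(U_n)$ lies in the fibre product above. It projects onto the subgroup of $J_nE$ generated by the curves $\{w'(s),w(s)\}$, with $w'\in W'$ and $w\in W$. So Lemma \ref{jets} applies to these subgroups. Take $U=U_n$ for large $n$, and define $\nu$ and $\theta_2$ by evaluation at $s=1$.
\end{proof}

\section{The third term of the lower central series}\label{third}
The main result of this section is the following.

\begin{theorem}\label{formalmain}
Let $\alpha\colon F\to\wh H$ be a hull. There is an extension
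$$1\to M\to\tilde H\to H\to1,$$
with $M$ a connected unipotent algebraic group, with the following property. If $P$ is the fibre product over $\wh H$ of $F$ and the completion of $\tilde H$, then the projection $P\to\tilde H$ has infinitesimal kernel on $\gamma_3(P)$.
\end{theorem}

For any such extension $P$ is smooth and its projection to $\tilde H$ is again a hull. We shall use Kempf's vanishing theorem $H^i(H/B,\cO)=0$ for $i>0$. It implies that restriction is an isomorphism
\begin{equation}\label{kempf}
H^i(H,\Ga)\cong H^i(B,\Ga)\qquad(i\ge0)
\end{equation}
for every connected algebraic group $H$ with Borel subgroup $B$ \cite[I.4.5, I.5.12, II.4.5]{Jan}.

The first lemma is a formal version of Steinberg's computation of central extensions \cite{St}.

\begin{lemma}\label{ss}
Let $S$ be the derived group of a connected reductive group with maximal torus $T$, and fix a regular cocharacter of $T$. Let $T$ act on a smooth formal group $Q=Q^\natural$. Let $Q\to\wh S$ be an equivariant surjection whose kernel is central and fixed by $T$. Then this kernel is infinitesimal.
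\end{lemma}
\begin{proof}
Root subgroups have unique equivariant lifts $x_a$ to $Q$. For a simple root $a$ we have
$$x_a(u)x_{-a}(v)=x_{-a}\Big(\frac v{1+uv}\Big)\,h_a(1+uv)\,x_a\Big(\frac u{1+uv}\Big),$$
where the middle factor lies in $Q^0$ and, being $T$-invariant, depends only on $uv$. Compute the $Q^0$-component of $x_a(u')x_a(u)x_{-a}(v)$ in two ways. This gives
$$h_a\big(1+(u+u')v\big)=h_a\Big(1+\frac{u'v}{1+uv}\Big)h_a(1+uv).$$
So $h_a$ is a homomorphism on $\wh{\mathbb G}_m$. The images of the $h_a$ commute by Lemma \ref{rigid}. They generate a subgroup $T_1$ of dimension at most the rank of $S$.

An element of $Q^-$ has the form $n\,x_{-a}(v)$, with $n$ in the repelling subgroup of a cocharacter which vanishes on $a$ and is positive on the other simple roots. That subgroup is normalized by $x_a$. Hence $Q^-T_1Q^+$ is stable under left multiplication by $x_{\pm a}$ for all simple $a$. The subgroup generated by these maps is $T$-stable and maps onto $\wh S$. So it contains $Q^\pm$ and equals $Q$. Therefore $Q=Q^-T_1Q^+$ and $\dim Q\le\dim S$.
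\end{proof}

\begin{prop}\label{borel}
Let $\alpha\colon F\to\wh H$ be a hull, and let $C_1\le C$ be a connected subgroup with $B=B^\natural C_1$. Let $E_B\le E$ be generated by the canonical lifts of $\wh{B^\pm}$, and let $E_C$ be generated by $\{\wh{C_1'},\wh{C_1}\}$. If $\partial$ is injective on $E_BE_C$, then it has infinitesimal kernel on $\gamma_3(F)$.
\end{prop}
\begin{proof}
The group $E_B$ is stable under $C$ and $\wh{B^\pm}$, hence under $B$. In the same way $E^\natural$ is stable under $H$. Put $H_1=TH^\natural$ and $B_1=TB^\natural$. We claim that $B_1$ is a Borel subgroup of $H_1$. Indeed, $H_1$ is normal in $H$, so the reduced identity component of $B\cap H_1$ is a Borel subgroup of $H_1$. Its quotient by $B_1$ is unipotent, and is trivial by (\ref{kempf}), because $\operatorname{Hom}(H_1,\Ga)=0$.

We first show that $\ker\partial\cap E^\natural$ is infinitesimal. Let $H_u$ be the unipotent radical of $H$ and $S$ the derived group of $H/H_u$. Let $I$ be the kernel of the surjection $E^\natural\to\wh S$, and put $I_0=I\cap E_B$. Since $H_u\le B$, the group $I_0$ is normal in $I$ and contains $I\cap E^\pm$. So $T$ acts trivially on $I/I_0$, and hence so does its normal closure $B_1$ in $B$.

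Now $\cO(I)$ is an inverse limit of finite-dimensional $H_1$-modules, and $H_1/B_1$ is complete. Hence the functions on $I/I_0$ are fixed by $H_1$. It follows that $I_0$ is normal in $E^\natural$ and that $I/I_0$ is central in $E^\natural/I_0$. By Lemma \ref{ss}, $I/I_0$ is infinitesimal. By hypothesis $\ker\partial\cap E^\natural$ embeds in it.

We have $H=H^\natural C_1$ and $H'=H^\natural C_1'$, and $H^\natural$ acts trivially on $E/E^\natural$. Therefore
$$\gamma_3(F)\le\langle\{\wh{H'},\wh H\}\rangle\le E^\natural E_C.$$
The group $E^\natural E_C/E^\natural$ is a quotient of $E_BE_C/E_B$. The latter embeds in the completion of $B_u/B^\natural$, where $B_u$ is the unipotent radical of $B$. By the claim, $B_u/B^\natural\to H/H^\natural$ has finite kernel. So $E^\natural E_C/E^\natural\to H/H^\natural$ has infinitesimal kernel, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formalmain}]
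Take $Y$ and $U$ from Theorems \ref{pm} and \ref{cartan}. Let $C_1=T\times U$ act on $Y$ through $C$, and put $\tilde B=Y\rtimes C_1$. The maps $\delta$ and $\nu$ define a homomorphism $\tilde B\to B$. It has a section, because $B=B^-CB^+$. So its kernel $M$ is smooth and connected. Also $M$ is unipotent and lies in $\tilde B^0=Y^0\rtimes C_1$, which $T$ centralizes.

Filter $M$ by connected normal subgroups of $\tilde B$ with factors $\Ga$. On each factor $\tilde B$ acts through a character trivial on $T$, hence trivially. Thus $\tilde B$ is obtained from $B$ by successive central extensions by $\Ga$. By (\ref{kempf}) the first of them extends to $H$, and is a Borel subgroup of the resulting group. Repeating this, we get an extension $\tilde H$ of $H$ by $M$ with Borel subgroup $\tilde B$.

Apply Proposition \ref{borel} to the hull $P\to\tilde H$. Here $E_B$ is the graph of $\theta_1$ over $\wh Y$, and $E_C$ is the graph of $\theta_2$ over $\wh{\gamma_3(U)}$. Since $Y\cap U=1$ in $\tilde B$, the hypothesis of the proposition holds.
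\end{proof}

\section{Linearity of extensions}\label{final}
In this section we prove Theorem \ref{main} and Corollary \ref{tf}; by Corollary \ref{zero} only characteristic $p$ remains. Let $F$ be the formal group of $G$, with a hull $\alpha$ given by matrices over $R[[x]]$. Choose $\tilde H$ as in Theorem \ref{formalmain} of least dimension, and a section $\sigma\colon H\to\tilde H$ with $\sigma(1)=1$. We identify $\wh M$ with $1\times\wh M\le P$.

\begin{lemma}\label{min}
\begin{enumerate}
\item The reduced identity component $M_1$ of $M\cap\tilde H'$ is central in $\tilde H$. In particular $D=[\tilde H,M]$ is central.
\item Let $p$ be odd and $q$ a power of $p$. Then $[x,r]=1$ on the reduced subgroup $X$ of $\{(x,r)\in P\times\wh M\mid rx^{-q}\in P'\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A connected normal subgroup of $\tilde H$ whose completion lies in $Q=\gamma_3(P)\cap\wh M$ is trivial, for otherwise we could factor it out.

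1. By Proposition \ref{hull}, an element of $\wh{M_1}$ is congruent to an element of $P'$ modulo the central subgroup $\ker\alpha$. So $[P,\wh{M_1}]\le Q$. By density and Lemma \ref{gen}, the completion of $[\tilde H,M_1]$ lies in $Q$.

2. For $u=(x,r)\in X$ write $r=yx^q$ with $y\in P'$. Then $f(u)=[x,r]=[x,y]$ lies in $Q$. Hence so does
$$\tau(u,u')=f(uu')f(u)^{-1}f(u')^{-1}=[x,r'][x',r].$$
The last expression defines a bimultiplicative morphism $(\tilde H\times M)^2\to D$. Let $\bar X$ be the Zariski closure of the image of $X$ in $\tilde H\times M$. By density in each variable, the subgroup of $D$ generated by $\tau(\bar X,\bar X)$ has its completion in $Q$. It is therefore trivial. Thus $f(u)^2=\tau(u,u)=1$, and $f(u)=1$ because $p$ is odd.
\end{proof}

We now pass from formal groups to points. The ring $\Omega\{x\}$ of convergent power series is Noetherian and local, with completion $\Omega[[x]]$. A local homomorphism of such rings whose fibre algebra has finite dimension is finite \cite{GR}. Embed $\tilde H$ in some $\GL_n$. Then $P$ is defined in $F\times\wh{\GL}_n$ by convergent equations, and has the convergent parametrization $(x,r)\mapsto(x,\sigma(\alpha x)r)$. By Lemma \ref{gen}, $P'$ and $\gamma_3(P)$ are images of finite convergent maps. Since completion is exact on finite modules, they too are defined by convergent equations.

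Let $\cP$, $\cP_2$ and $\cP_3$ be the sets of solutions in $\Omega$ of the equations of $P$, $P'$ and $\gamma_3(P)$, within a small ball around $1$. By faithful flatness, a convergent series which lies formally in the radical of a convergent ideal vanishes on the zeros of that ideal near the origin. So, if the ball is small enough, the following statements hold.
\begin{enumerate}
\item[(a)] $\cP$ is a group with closed normal subgroups $\cP_2\ge\cP_3$. We have $[\cP,\cP]\le\cP_2$ and $[\cP_2,\cP]\le\cP_3$, and $\cP_2/\cP_3$ has finite exponent.
\item[(b)] The projection $\cP_3\to\tilde H(\Omega)$ is injective.
\item[(c)] The $p$-torsion of $\cP/\cP_2$ has finite exponent.
\item[(d)] There is a power $q_0$ of $p$ such that every $r\in\cP\cap M(\Omega)$ which is a $q_0$-th power modulo $\cP_2$ is central in $\tilde H(\Omega)$.
\item[(e)] Let $p$ be odd, $x\in\cP$ and $r\in\cP\cap M(\Omega)$. If $r\in x^{p^j}\cP_2$ for some $j\ge0$, then $[x,r]=1$.
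\end{enumerate}
Here (a) uses Lemma \ref{rigid}, and (b) is Theorem \ref{formalmain}. For (c), the reduced subgroups of $\{x\in P\mid x^{p^j}\in P'\}$ form an ascending chain of smooth groups. Hence, for some $j$, $x^{p^{j+1}}\in\cP_2$ implies $x^{p^j}\in\cP_2$. For (d), let $q_0$ kill the unipotent part of $\tilde H/\tilde H'$. Then $r$ lies in $M\cap\tilde H'$ and is close to $1$, so it lies in $M_1$. Finally, (e) follows from (d) if $p^j\ge q_0$, and from Lemma \ref{min} for the finitely many other $j$.

Embed $D$ in $\Wi_b^m$. Choose $q=p^l\ge p^bq_0$ which kills $\cP_2/\cP_3$. We regard $D$ as a subgroup of $\Wi_l^m$ by means of the iterated Verschiebung $\Ve^{l-b}$.

The entries of $\sigma\alpha(g)-1$, for $g\in G_\ell$, lie in $\sum b_i\m^\ell$ for finitely many fixed $b_i\in k$. Fix $\ell$ so large that they lie in the maximal ideal of an admissible ring, that $G_\ell\le G$, and that $(g,\sigma\alpha(g))\in\cP$ for $g\in G_\ell$. Let $\pi\colon\Phi\to G_\ell$ be a surjection from the free pro-$p$ group on a sequence converging to $1$, and let $\Delta$ be its kernel. All subgroups of $\Phi$ below are closed. Put
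$$\Delta_0=\Delta\ \text{ if $p$ is odd},\qquad \Delta_0=1\ \text{ if }p=2.$$

Write $L=\Phi/\Phi'$ additively, let $L_0$ be the image of $\Delta_0$ in it, and put $L_1=L_0+qL$. The group $L/L_1$ has finite exponent, so it is a product of cyclic groups. Its projective cover is a direct factor of $L$. Hence we can choose the basis $x_1,x_2,\dots$ of $\Phi$ so that
$$L_1=\prod_iq_i\Z_px_i,\qquad q_i\mid q .$$
Define $\rho\colon\Phi\to\tilde H(\Omega)$ by $\rho(x_i)=\sigma\alpha\pi(x_i)$. It is continuous with tame image, $(\pi,\rho)$ maps $\Phi$ to $\cP$, and $\rho(\Delta)\le M(\Omega)$.

The group $\rho(\Delta_0)$ need not be central. The next lemma will repair this. By a \emph{Heisenberg group} over $\Wi_l$ we mean $\Wi_l^r\times\Wi_l^r\times\Wi_l$ with the product
$$(u,v,z)(u',v',z')=(u+u',\,v+v',\,z+z'+u\cdot v').$$

\begin{lemma}\label{eta}
There are a product $\mathcal H$ of $m$ Heisenberg groups over $\Wi_l$ and a continuous homomorphism $\eta\colon\Phi\to\mathcal H(\Omega)$ with tame image such that
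$$[\eta(x),\eta(r)]=[\rho(x),\rho(r)]\in\Wi_l(\Omega)^m\qquad(x\in\Phi,\ r\in\Delta_0).$$
\end{lemma}
\begin{proof}
We may assume that $p$ is odd and treat each of the $m$ coordinates separately. By (d), the commutator $[\rho(x),\rho(r)]$ defines a continuous biadditive map $e$ on $L\times L_0$ which vanishes on $L\times(L_0\cap q_0L)$. Extend it to $L\times L_1$ by $e(L,qL)=0$. The extension vanishes on $L\times(L_1\cap q_0L)$. We claim that
\begin{equation}\label{tor}
e(a,p^ja)=0\quad\text{whenever }p^ja\in L_1.
\end{equation}
We may suppose that $p^j<q_0$. Write $p^ja=r+qc$ with $r\in L_0$, and put $a'=a-(q/p^j)c$. Since $q/p^j$ kills $D$, we have $e(a,p^ja)=e(a',r)$. This is zero by (e), as $r=p^ja'$.

The Witt coordinates of the commutator map $\tilde H\times M\to\Wi_b$ vanish when either argument is $1$. So, as a map to $\Wi_l$, it is a finite sum of terms
$$\Ve^a[f\otimes g]=p^a[f^{1/p^a}][g^{1/p^a}],\qquad a\ge l-b.$$
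Here $f$ and $g$ are regular functions vanishing at $1$, and $[\ ]$ is the Teichm\"uller lift. Call a matrix of \emph{finite rank} if it has the form $\big(\sum_{s=1}^ru_s(i)v_s(j)\big)_{i,j}$, where $u_s$ and $v_s$ are tame sequences in $\Wi_l(\Omega)$ tending to $0$. Represent the $q_jx_j$ modulo $qL$ by elements of $\Delta_0$ tending to $1$. We find that $(e(x_i,q_jx_j))$ is $q_0$ times a matrix of finite rank. Its $j$-th column is zero if $q_j\ge q_0$. Hence there is a matrix $(d_{ij})$ of finite rank with
$$e(x_i,q_jx_j)=q_jd_{ij}.$$
If $q_i\le q_j$, then (\ref{tor}) applied to $x_i$, $x_j$ and $x_i+x_j$ gives $q_jd_{ij}=-q_jd_{ji}$.

Let $c_{ij}$ be $d_{ij}$, $\frac12d_{ij}$ or $0$ according as $q_i>q_j$, $q_i=q_j$ or $q_i<q_j$. In all three cases
$$q_j(c_{ij}-c_{ji})=e(x_i,q_jx_j).$$
As the $q_i$ take finitely many values, $(c_{ij})$ has finite rank, say $c_{ij}=u(i)\cdot v(j)$. Put $\eta(x_i)=(u(i),v(i),0)$. Its commutator form has matrix $(c_{ij}-c_{ji})$, and so agrees with $e$ on $L\times L_1$.
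\end{proof}

The representation $\rho$ controls $\gamma_3$. To control the second layer of the lower central series we use sparse monomials. Fix $0\ne t\in\m$, so that $\Fp[[t]]\subseteq R$.

\begin{lemma}\label{psi}
There is a continuous homomorphism $\psi$ from $\Phi$ to an $R$-linear group of finite exponent and class at most $2$ such that
$$\Phi'\cap\ker\psi=\gamma_3(\Phi)(\Phi')^q[\Phi,\Delta_0].$$
\end{lemma}
\begin{proof}
Modulo $\gamma_3(\Phi)$ the right side is generated by the elements $[x_i,x_j]^{\min(q_i,q_j)}$. For $1\le a\le l$, map $\Phi$ to the Heisenberg group over $\Wi_a(\Fp[[t]])$ by
$$x_i\mapsto([t]^{4^i},[t]^{2\cdot4^i},0)\ \text{ if }q_i\ge p^a,\qquad x_i\mapsto1\ \text{ otherwise}.$$
The map $t\mapsto[t]$ embeds $(\Z/p^a)[[t]]$ in $\Wi_a(\Fp[[t]])$, and the numbers $4^i+2\cdot4^j$ are distinct. So the commutators $[x_i,x_j]$ with $i<j$ and $q_i,q_j\ge p^a$ go to independent elements of order $p^a$, and the others go to $1$. Let $\psi$ be the product of these $l$ maps. Its image is $R$-linear by Theorem \ref{tame}.
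\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H^*$ be the quotient of $\tilde H\times\mathcal H$ by the diagonal copy of the central subgroup $D$. It is an algebraic group containing $\tilde H$. The pair $(\rho,\eta)$ induces $\rho^*\colon\Phi\to H^*(\Omega)$, which has tame image and kills $[\Phi,\Delta_0]$.

Let $\Gamma$ be the image of $\Phi$ in $\cP/\cP_3$. By (a) and (c), its torsion elements form a closed subgroup $\Gamma_t\ge\Gamma'$ of finite exponent. Let $\chi\colon\Phi\to\Gamma/\Gamma_t$ be the natural map. Its image is a product of at most countably many copies of $\Z_p$, so it embeds in $1+t\Fp[[t]]$. Choose $p^c$ killing $\Gamma_t$, $\eta(\Phi)$ and $\psi(\Phi)$, and let $\mu\colon\Phi\to L/p^cL$ be the natural map. The group $L/p^cL$ embeds in $\Wi_c(\Fp[[t]])$ by $x_i\mapsto[t]^i$.

Let $\tilde G$ be the image of $\Phi$ under $(\rho^*,\psi,\chi,\mu)$. It is $R$-linear by Theorem \ref{tame}. We show that $\pi$ factors through $\tilde G$.

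Let $w$ have trivial image in $\tilde G$. Since $\mu(w)=0$, we have $w=y^{p^c}w'$ with $w'\in\Phi'$. Then $\chi(y)=1$, so $y^{p^c}$ maps into $\cP_3$. It is also killed by $\eta$ and $\psi$. Hence $\psi(w')=1$, and Lemma \ref{psi} gives $w'=w_1w_2$ with $w_1\in\gamma_3(\Phi)(\Phi')^q$ and $w_2\in[\Phi,\Delta_0]$. The element $w_0=y^{p^c}w_1$ maps into $\cP_3$ and is killed by $\eta$ and $\rho^*$. Thus $\rho(w_0)=1$, and $\pi(w_0)=1$ by (b). As $\pi(w_2)=1$, we get $\pi(w)=1$.

So $G_\ell\cong\tilde G/N$, where $N$ is the image of $\Delta$. The image of $\Delta$ in $\cP$ lies in $M(\Omega)$, which has finite exponent. Hence $\chi(\Delta)=1$ and $N$ has finite exponent. If $p$ is odd, all four maps kill $[\Phi,\Delta]$, so $N$ is central. If $p=2$, they kill $[[\Phi,\Delta],\Phi]$ by Lemma \ref{min}, so $N\le Z_2(\tilde G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tf}]
Since $\chi(\Delta)=1$, the pair $(\alpha,\chi)$ maps $G_\ell$ onto an $R$-linear group with central kernel. Let $\pi(w)$ lie in this kernel. Then $\rho(w)\in M(\Omega)$, and $w^{p^c}$ maps into $\cP_3$. By (b), $\pi(w)$ has finite order. It is central in $G$, so it is trivial.
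\end{proof}

\section{Examples}\label{examples}
We prove Theorem \ref{sharp} by a counting argument in the manner of P.~Hall \cite{Ha}. There are only countably many finitely generated commutative rings, and each is countable. Hence only countably many sets of relations occur for finite tuples of invertible matrices over commutative rings.

Fix $0\ne t\in\m$. Let $f_n(z)=\prod(z-a)$, the product over all $a\in t\Fp[t]$ of degree at most $n$. This is an additive polynomial lying in $(t,z)^{p^n}$. The sums $\varphi=\sum_{n\in I}f_n$, for $I\subseteq\mathbb N$, form an uncountable set $\mathcal F$ of additive series in $\Fp[[t]][[z]]$. Each of them satisfies
$$\varphi(a)\in a\Fp[t]\qquad(a\in t\Fp[t]),$$
and is determined by its restriction to $t^\ell\Fp[t]$, for any $\ell$. We write $e_{ij}(a)$ for elementary matrices. A subscript $1$ or $2$ on a commutator indicates the factor in which it is taken.

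\begin{proof}[Proof of Theorem \ref{sharp}]
1. Let $\mathcal T$ be the group of upper triangular $3\times3$ matrices over $R$ which are congruent to $1$ modulo $\m$ and have diagonal $(1,*,1)$. For $\varphi\in\mathcal F$ the group
$$(\mathcal T\times\mathcal T)/\{(e_{13}(c),e_{13}(\varphi(c)))\mid c\in\m\}$$
is $R$-standard. In each factor, the elements $e_{12}(a)$ with $a\in t\Fp[t]$ are fixed words in $e_{12}(t)$ and $\operatorname{diag}(1,1+t,1)$. The relation
$$[e_{12}(a_1),e_{23}(t)]_1\,[e_{12}(a_2),e_{23}(t)]_2=1$$
holds exactly when $a_2t=\varphi(a_1t)$. So the relations among six elements determine $\varphi$, and the group is linear for at most countably many $\varphi$.

2. Let $p=2$ and $\varphi(z)=\sum\varepsilon_iz^{2^i}\in\mathcal F$. Put $\varphi_n(z)=\sum\varepsilon_i^nz^{2^i}$ for $n=2,4$. For $x=(a,b)\in\Wi_2(\m)$ let $u_i(x)=(\varepsilon_ia^{2^i},\varepsilon_i^2b^{2^i})$. The maps $u_i$ are additive, so
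$$\beta(x,x')=\sum_{i<j}u_i(x)u_j(x')\in\Wi_2(\m)$$
is biadditive. The rule $(a,b)\cdot\Ve c=\Ve(a^2c)$ gives $\beta(\Ve c,\Ve c')=0$ and
\begin{equation}\label{beta}
\beta(x,\Ve c)-\beta(\Ve c,x)=\Ve\big(\varphi_4(a^2c)+\varphi(a)^2\varphi_2(c)\big).
\end{equation}

Consider the tuples $(x,g_1,g_2,y_1,y_2,z)$ of the following kind. The entries $x=(a,b)$, $y_1$, $y_2$ and $z$ lie in $\Wi_2(\m)$. The entries $g_1$ and $g_2$ are upper triangular $4\times4$ matrices, congruent to $1$ modulo $\m$, with diagonal $(1,1,*,1)$ and with $(1,2)$-entries $a^2$ and $\varphi(a)^2$ respectively. Multiply such tuples componentwise, adding the cocycle $\beta(x,x')+y_1y_2'$ in the last place. By (\ref{beta}) the elements
$$\big(\Ve c,\ e_{24}(c)e_{14}(c_1),\ e_{24}(\varphi_2(c))e_{14}(c_2),\ 0,\ 0,\ \Ve(\varphi_4(c_1)+c_2)\big),$$
with $c,c_1,c_2\in\m$, form a normal subgroup. Let $G$ be the quotient. Each coset has a unique representative in which $b$ and both $(1,4)$-entries vanish. In the remaining coordinates $G$ is $R$-standard of dimension $17$.

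Let $\tilde G$ be a central extension of $G_\ell$. Commutators in $\tilde G$ depend only on the images of their entries in $G_\ell$. We claim that, for $a_1,a_2\in t^\ell\mathbb F_2[t]$, the relation
\begin{equation}\label{rel}
\prod_{i=1,2}[e_{13}(a_i^3)e_{23}(a_i),e_{34}(a_i)]_i=\prod_{i=1,2}[e_{23}(a_i),e_{34}(a_i)]_i
\end{equation}
holds in $\tilde G$ if and only if $a_2=\varphi(a_1)$.

In $G$ the two sides differ by $(0,e_{14}(a_1^4),e_{14}(a_2^4),0,0,0)$. This is trivial only if $a_2^4=\varphi_4(a_1^4)=\varphi(a_1)^4$, which proves one implication.

Conversely, let $a_2=\varphi(a_1)$ and
$$g=([a_1],\,e_{12}(a_1^2),\,e_{12}(a_2^2),\,0,\,0,\,0)\in G_\ell .$$
As $2[a_1]=\Ve(a_1^2)$, in $G$ we have
$$g^2=\big(0,\,e_{24}(a_1^2),\,e_{24}(a_2^2),\,0,\,0,\,\beta([a_1],[a_1])\big).$$
Moreover $\beta([a_1],[a_1])=[a_1]y$ for some $y\in\Wi_2(\m^\ell)$. Let $\zeta\in\tilde G$ be the commutator of the two elements whose only non-trivial entries are $y_1=[a_1]$ and $y_2=y$ respectively. These elements commute with $g$ in $G$, so a lift $\tilde g$ of $g$ centralizes $\zeta$. Up to a central factor, $\tilde g^2$ is the product of the right side of (\ref{rel}) and $\zeta$. Hence $\tilde g$ centralizes the right side of (\ref{rel}). But conjugation by $\tilde g$ turns the right side into the left side. The claim follows.

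In each factor, the entries of the commutators in (\ref{rel}) are words, independent of $\varphi$, in $\operatorname{diag}(1,1,1+t^\ell,1)$ and the elements $e_{13}(t^j)$, $e_{23}(t^j)$, $e_{34}(t^j)$ with $\ell\le j<2\ell$. So the relations among lifts to $\tilde G$ of these finitely many elements determine $\varphi$. For each $\ell$, therefore, $G_\ell$ has a linear central extension for at most countably many $\varphi$. Every open subgroup contains some $G_\ell$, so all but countably many $\varphi\in\mathcal F$ give a group as required.
\end{proof}

\end{document}
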